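# Generalized synchronization boundary of coupled Rössler oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized synchronization boundary of two unidirectionally coupled Rössler oscillators is derived in closed form in a limit of large $c$ and small $a$. The threshold is proved to level off at large frequency mismatch and to be higher by an unbounded factor at small mismatch. For intermediate mismatch, synchronization appears and is then lost again as the coupling grows.

Coupled chaotic oscillators can synchronize in several senses, among them phase, lag, complete and *generalized synchronization* (GS) [1]. In GS the response state becomes a function of the drive state, $\mathbf x_r=\mathbf F[\mathbf x_d]$ [2,3]. The regime is usually detected with an auxiliary copy of the response [4] or with the *conditional Lyapunov exponents* (CLEs) [5].

The onset of GS depends on the mismatch in an unusual way. Numerically, identical Rössler oscillators need about twice the coupling that detuned ones do [6,7]. Hramov, Koronovskii and Moskalenko [7] also found that the threshold levels off at large mismatch. They explained both features through the *modified system* [8], which is the response with the dissipative part of the coupling kept and the signal removed. Inside the synchronization tongue, the signal restores the chaos that the dissipation had suppressed. Their argument uses a harmonic signal and a frozen dissipation, and they describe it as qualitative.

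Later studies of the boundary [9,10] are also numerical. The master stability function of [11] is expanded to first order in the mismatch and evaluated numerically. For a single Rössler oscillator there are computer-assisted proofs of chaos [12,13] and a formal large-$c$ theory of its pulses [14]. To our knowledge there is no formula for the GS boundary and no proof of the anomaly.

This letter gives both, in an asymptotic regime of the full system studied in [7]:

$$
\begin{aligned}
\dot x_d&=-\omega_dy_d-z_d, &\dot x_r&=-\omega_ry_r-z_r+\varepsilon(x_d-x_r),\\
\dot y_d&=\omega_dx_d+ay_d, &\dot y_r&=\omega_rx_r+ay_r,\\
\dot z_d&=p+z_d(x_d-c), &\dot z_r&=p+z_r(x_r-c).
\end{aligned}\tag{1}
$$

After rescaling, $\omega_r=1$ and $\omega_d=1+\Delta$. We take $|\Delta|\le1/5$, which contains the range used in [7]. Fix $p>0$ and $r>2$, and let $c\to\infty$ with

$$
a=\frac{rh}{\pi},\qquad h=(12c^2\Lambda)^{-1/3},\qquad \Lambda=\ln\frac{c}{4\pi p}.\tag{2}
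$$

We show below that the drive then has an attracting set $\mathcal A$ of amplitude close to $c$, which is chaotic when $r\omega_d^{-5/3}\ge3.2$. Following [3], we say that GS holds if some continuous $\mathbf F$ on $\mathcal A$ has an invariant graph that is asymptotically stable in $\mathcal A\times\mathbb R^3$. We require its values to lie in $x_r^2+y_r^2\le4c^2$. It need not be smooth.

Put $\delta=2\Delta/a$, $\sigma=\varepsilon/a$ and $q=1-2/r$, and define

$$
\mathcal G=\Big\{|\delta|>q,\ \ \min(1,|\delta|)<\sigma<\frac{q^2+\delta^2}{2q}\Big\},\qquad
\Gamma=\Big\{\sigma=\frac{1+\delta^2}{2},\ \ \sqrt2-1\le|\delta|\le1\Big\}.\tag{3}
$$

**Theorem.** *Let $\Delta$ and $\varepsilon\ge0$ depend on $c$ so that $\delta$ and $\sigma$ have limits, denoted by the same letters. The following statements hold for all sufficiently large $c$.*

*(i) If $\delta,\sigma$ are finite, GS holds for $(\delta,\sigma)\in\mathcal G$ and fails for $(\delta,\sigma)\notin\overline{\mathcal G}\cup\Gamma$.*

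*(ii) If $|\delta|=\infty$ and $\sigma$ is finite, GS holds for $\sigma>1$ and fails for $\sigma<1$.*

*(iii) If $\delta$ is finite and $\sigma=\infty$, GS fails when $\limsup\varepsilon<\varepsilon_1=\min\{1,\pi^{-1}\ln(r-1)\}$.*

*(iv) If $\Delta=0$, GS holds for each fixed $\varepsilon<2$ with $e^{\pi\varepsilon}\sqrt{(2-\varepsilon)/(2+\varepsilon)}>e^{r-1}-1$.*

Let $\varepsilon_{GS}$ be the infimum of the couplings that give GS. Passing to subsequences, the theorem yields

$$
\varepsilon_{GS}=(1+o(1))\min(a,2|\Delta|)\quad(|\delta|>q),\qquad
\varepsilon_{GS}\ge\varepsilon_1-o(1)\quad(|\delta|<q).\tag{4}
$$

For $\sqrt2-1\le|\delta|<q$, the second formula disregards a possible window of width $o(a)$ around $\Gamma$. This case does not occur when $r\le2+\sqrt2$.

For example, if $3.2\le r\le3.4$, identical chaotic oscillators have $0.25\le\varepsilon_{GS}\le1$. Detuned ones with $|\delta|\ge1$ have $\varepsilon_{GS}\sim a\to0$. The peak therefore exceeds the plateau by a factor of order $1/a$.

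To prove the theorem, put $W=X+iY=(x_r+iy_r)/c$, $Z=z_r/c$ and $P=p/c$, and define $W_d,Z_d$ likewise. The response obeys

$$
\dot W=LW-Z+\varepsilon X_d=iW-Z+g,\qquad \dot Z=P+cZ(X-1).\tag{5}
$$

Here $LW=iW+iaY-\varepsilon X$ is the linear part of the modified system, and $g=iaY+\varepsilon(X_d-X)$. For $a+\varepsilon<2$, the map $e^{tL}$ multiplies the norm $|W|_L=(X^2+(a+\varepsilon)XY+Y^2)^{1/2}$ by exactly $e^{(a-\varepsilon)t/2}$.

Set $\tau=(3\Lambda/2c)^{1/3}$ and $R_c=1/\cos\tau$, so that $R_c\cos t>1$ for $|t|<\tau$. Then

$$
h=\frac1{2c\tau}=\frac{\tau^2}{3\Lambda},\qquad Pe^\Lambda=\frac1{4\pi},\qquad \frac1c=o(h).
$$

All $O$ and $o$ estimates below are uniform in the trajectories considered. The letter $\kappa$ denotes positive constants independent of $c$. We first describe the pulse of $Z$ that occurs during one turn.

**Lemma 1.** *Consider (5) on $[t_0,t_1]$, with $-t_0,t_1\in[1,5]$ and $g=O(h)$ as long as $|W|\le3$. Let $W(t_0)=Re^{it_0}+O(h)$, $0\le R\le R_c$ and $0\le Z(t_0)\le P$. Define $u$ by $X(0)=R_c+hu$. Then $u$ is bounded above and*

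$$
m:=\int_{t_0}^{t_1}Z\,dt=h\,(e^u+o(1)).
$$

*Only $o(h)$ of this integral comes from outside $(0,2\tau)$. Moreover $\sup Z=o(1)$ and $0<Z(t_1)=O(c^{-2})$. The upper bounds on $R$ and $Z(t_0)$ may be dropped for a solution of period $t_1-t_0$ with $Z>0$ and $m=O(h)$.*

*Proof.* With $\Phi(s,t)=c\int_s^t(X-1)$,

$$
Z(t)=Z(t_0)e^{\Phi(t_0,t)}+P\int_{t_0}^te^{\Phi(s,t)}ds.\tag{6}
$$

Suppose at first only that $Z(t_0)\ge0$ and

$$
X-1\le\tau^2-t^2/40\ \text{ on }[t_0,t_1],\qquad X\le R_c\cos t+O(h)\ \text{ for }|t|\le20\tau.\tag{7}
$$

Call a pair $s<t$ *far* if $\max(|s|,|t|)\ge20\tau$. The mean square of the time over $[s,t]$ is at least $\max(s^2,t^2)/4$. Hence far pairs satisfy

$$
\Phi(s,t)\le-c(t-s)\max(s^2,t^2)/300.\tag{8}
$$

They contribute $O(P/c\tau^2)=O(h^2)$ to $m$. The first term of (6) contributes $O(Z(t_0)/c)$.

For the other pairs, Taylor expansion gives $\Phi\le\Psi+O(1)$, where

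$$
\Psi(s,t)=\Lambda[\psi(t/\tau)-\psi(s/\tau)],\qquad\psi(x)=(3x-x^3)/4.
$$

On $s\le t$, the bracket has its unique maximum $1$ at $(-\tau,\tau)$, and $|\psi''(\pm1)|=3/2$. Let $Q$ be the square centred there with half-side $\ell=\tau\Lambda^{-1/4}$. Laplace's method gives

$$
P\iint_Qe^\Psi ds\,dt=(1+o(1))\,Pe^\Lambda\tau^2\frac{4\pi}{3\Lambda}=(1+o(1))\,h,\tag{9}
$$

and the remaining pairs contribute $o(h)$. Thus (7) alone implies

$$
m=O(h+Z(t_0)/c),\qquad Z(t_1)\le e^{-\kappa c}Z(t_0)+O(c^{-2}),\qquad \sup Z\le Z(t_0)+O(\tau).\tag{10}
$$

Now use the hypotheses of the lemma, and stop the solution if $N(t)=\int_{t_0}^tZ$ reaches $Kh$. Until then $W=Re^{it}+O(h)$. So (7) holds, because $1-\max(\cos t,0)\ge t^2/36$ on $[-5,5]$.

It follows that $N(t)=o(h)$ for $t\le\tau-\ell$. The solution is therefore not stopped before $\tau-\ell$, and $u\le K_0$ with $K_0$ independent of $K$. For $|t|\le2\tau$,

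$$
X(t)=(R_c+hu)\cos t+o(h)+O(N(t)).
$$

On $Q$ we have $c\int_s^tN=c\tau\,o(h)+c\ell\,O(h)=o(1)$, so $\Phi=\Psi+u(1+o(1))+o(1)$. By (9), $N\le h(e^u+o(1))$. Choosing $K>e^{K_0}+1$ prevents stopping, and (9) then gives $m$.

In the periodic case, $W=Re^{it}+O(h)$ throughout. If $(R-R_c)/h\to\infty$, then $\Phi-\Psi\to\infty$ on $Q$ and $m/h\to\infty$, which is excluded. So $R\le R_c+O(h)$ and (7) holds. Then (10) gives $Z(t_0)=Z(t_1)=O(c^{-2})$. ∎

Let us apply this to the drive. Scaling $\omega_d$ to one replaces $(c,p,a)$ by $(c/\omega_d,p/\omega_d^3,a/\omega_d)$. It replaces $r$ by $r_d+o(1)$, where $r_d=r\omega_d^{-5/3}>1$. When $\Delta=O(h)$, it changes $R_c$ only by $o(h)$.

In the scaled system take the section $Y_d=0$, $X_d<0$, with coordinate $u=(|X_d|-R_c)/h+r_d/2$. The term $iaY_d$ adds $\pi a/2+o(h)$ to the amplitude in each half-turn. So this coordinate agrees with the $u$ of Lemma 1 up to $o(1)$. The return map in the variables $(u,Z_d/P)$ therefore converges uniformly to $(f_{r_d}(u),0)$, where

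$$
f_k(u)=u+k-e^u\tag{11}
$$

is the Ricker map in a logarithmic variable [15]. In the original time, a turn lasts $2\pi/\omega_d+o(h)$.

Put $u_-=\min(0,f_{r_d}(r_d))-1$. By concavity of $f_{r_d}$, the box $[u_-,r_d]\times[0,1]$ is mapped into its interior. We define $\mathcal A$ as the union of the trajectories that return to this box for all positive and negative times. On $\mathcal A$ we have $u\le r_d-1+o(1)$. By Brouwer's theorem, $\mathcal A$ contains a one-turn periodic orbit. We denote its period by $T$ and its coordinate by $u_d$, so that $e^{u_d}=r_d+o(1)$.

For $r_d\ge3.2$ we have $f_{r_d}^3(0)<3r_d-1-e^{r_d-1}<0$. So $f_{r_d}$ has an orbit of period three and positive topological entropy. Maps uniformly close to $(f(u),0)$ have entropy at least that of $f$ minus $o(1)$ [16]. Hence $\mathcal A$ is chaotic in this sense.

Next we need the variational equations of (5), with a source $\xi(t)$:

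$$
\dot v=Lv-\zeta+\xi,\qquad\dot\zeta=c(X-1)\zeta+cZ\operatorname{Re}v.\tag{12}
$$

**Lemma 2.** *Take (12), with $0\le\varepsilon\le2$, along a solution as in Lemma 1. Let $\dot v_0=Lv_0+\xi$, $v_0(t_0)=v(t_0)$ and $S=|v(t_0)|+\sup|\xi|$. There is $k\ge0$, with $k=e^u+o(1)$, such that*

$$
v(t_1)=v_0(t_1)-k\,(\operatorname{Re}v_0(0))\,e^{t_1L}1+o(k+h)S+O(|\zeta(t_0)|/c)\tag{13}
$$

*and $\zeta(t_1)=O((S+|\zeta(t_0)|)/c)$.*

*Proof.* We have

$$
\zeta(t)=\zeta(t_0)e^{\Phi(t_0,t)}+\int_{t_0}^t\mu(s,t)\operatorname{Re}v(s)\,ds,\qquad\mu(s,t)=cZ(s)e^{\Phi(s,t)}.
$$

Let $k$ be the total mass of $\mu$. By (6), it is the integral for $m$ with each pair $(s,t)$ weighted by $c(t-s)$. On $Q$ this weight is $(1+o(1))/h$. By (8), the far pairs and the initial term contribute $O(p/c^2\tau^4)=o(h)$. The remaining pairs contribute $o(1)$. Hence $k=e^u+o(1)$, and all but $o(h)$ of the mass lies in $|s|,|t|\le20\tau$.

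Each of the sets $\{t\le\tau-\ell\}$ and $\{s\ge\tau-\ell\}$ has mass $o(1)$. For the second, the pairs in $Q$ contribute only $O(c\ell h)$.

By (8), the term with $\zeta(t_0)$ has integral $O(|\zeta(t_0)|/c)$, so we may set $\zeta(t_0)=0$. Gronwall's inequality gives $v=O(S)$, and

$$
v(t_1)=v_0(t_1)-\iint\mu(s,t)\operatorname{Re}v(s)\,e^{(t_1-t)L}1\,ds\,dt.
$$

Now $|v(s)-v_0(s)|\le O(S)\,\mu\{t<s\}$. Splitting at $s=\tau-\ell$ shows that replacing $v$ by $v_0$ costs $o(k)S$. Replacing $s$ and $t$ by $0$ then costs $O(\tau k)S+o(h)S$. This proves (13), and the bound on $\zeta(t_1)$ follows from (8). ∎

If $X$ stays below a constant smaller than one, then $\Phi(s,t)\le-\kappa c(t-s)$ for all pairs. In this *pulse-free case*, $m$, $k$ and $Z(t_1)$ are $O(c^{-2})$, and (13) holds wherever the origin of time is placed.

For weak coupling the phase is contracted only at order $h$ per turn, so (13) must be sharpened. Write $B=We^{-it}$, $b=ve^{-it}$ and $\alpha=\pi(a-\varepsilon)$. Let $J$ be the map $b(t_0)\mapsto b(t_1)$ for $\xi=0$ and $\zeta(t_0)=0$.

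**Lemma 3.** *Suppose also that $\sigma$ is finite, $t_1-t_0=2\pi+O(h)$ and $X_d=\cos(t+\varphi)+o(1)$. Then*

$$
B(t_1)-B(t_0)=h\big[r(1-\sigma)R+r\sigma e^{i\varphi}-k\big]+o(h),\tag{14}
$$

*and, in the basis $(1,i)$,*

$$
J=\begin{pmatrix}1+\alpha-k+o(k+h)&O(hk)+o(h)\\ o(k+h)&1+\alpha-hk+o(h)\end{pmatrix}.\tag{15}
$$

*Proof.* Integrating $\dot B=e^{-it}(g-Z)$ gives (14). Lemma 2 gives

$$
Jb=(1+\alpha)b-k\operatorname{Re}b+o(k+h)|b|.\tag{16}
$$

This proves the first column. It also proves the second if $R\le1/2$, which is pulse-free.

For $R>1/2$, note that $(\dot W,\dot Z)$ solves (12) with $\xi=\varepsilon\dot X_d=O(h)$, and that $\dot Z(t_0)=O(1)$. Put $b_j=e^{-it_j}\dot W(t_j)$. Then $b_0=iR+O(h)$ and

$$
b_1-b_0=i(B(t_1)-B(t_0))+o(h)=i(\alpha R+\pi\varepsilon e^{i\varphi}-hk)+o(h).
$$

By (13), the source contributes $i\pi\varepsilon e^{i\varphi}+o(h)$ to $b_1$, together with a real term $O(hk)$. Subtracting this contribution, we find that $(J-I)b_0$ equals $i(\alpha R-hk)+o(h)$ plus a real $O(hk)$.

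By (16), replacing $b_0$ by $iR$ makes an error of the same form. Finally $k/R=k+o(1)$, because $e^u(R_c-R)=O(h)$. Division by $R$ gives the second column. ∎

Two general arguments connect these lemmas with GS.

To establish GS, we observe the response whenever the drive crosses its section. Suppose that every turn, for every drive trajectory on $\mathcal A$, maps a compact set of response states into its interior. Suppose also that it uniformly shortens curves in this set, and that the set has finite diameter in the corresponding path metric. Then the images from the remote past converge uniformly to a single point $\mathbf F[\mathbf x_d]$. This point depends continuously on $\mathbf x_d$ and attracts the whole set. This is the usual invariant graph construction [17].

To exclude GS, we use the periodic orbit of the drive, an idea taken from [18]. GS provides a $T$-periodic response to that orbit, with $|W|\le2$ and all Floquet multipliers in the closed unit disc. We call such a response *admissible*.

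An admissible response has $Z>0$. Indeed, $\dot Z>0$ at $Z=0$, so $Z$ has constant sign. If $Z<0$, averaging $\dot Z/Z$ would make the mean of $X$ exceed one, whereas $\int X=-a\int Y$. Integrating $\dot Z$ and $d|W|^2/dt$ over a period now gives

$$
m-\frac{PT}{c}=\int XZ=a\int Y^2+\varepsilon\int X(X_d-X).\tag{17}
$$

In particular, $m=O(h)$ when $\sigma$ is finite.

*Proof of (ii).* For $|W|\le1/2$ there are no pulses, and one turn acts as

$$
W\mapsto e^{2\pi L/\omega_d}W+w+o(h),
$$

where $w=O(h)$ is the same for all turns. The eigenvalues of $e^{2\pi L/\omega_d}$ are at distance at least $\kappa|\Delta|$ from $1$. So the affine part has a fixed point $W_*=O(h/|\Delta|)=o(1)$.

For $\sigma>1$, the set $|W-W_*|_L\le1/4$, $0\le Z\le P$ is mapped into its interior. By (13), the norm $|v|_L+|\zeta|$ contracts by a factor $1-\kappa h$. Hence GS holds.

For $\sigma<1$, an admissible response satisfies $(1-e^{iT})W=O(h)$, so $W=o(1)$. Its monodromy matrix is $e^{TL}\oplus0+o(h)$. This preserves and expands the cone $|\zeta|\le|v|_L$, a contradiction. ∎

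Now let $\delta$ and $\sigma$ be finite, so that the frequencies can be entrained. At the $n$th crossing of the drive put $A_n=-W=R_ne^{-i\varphi_n}$, with $\varphi_n$ near $[-\pi/2,\pi/2]$. Apply Lemma 3 with $t_0=-\pi-\varphi_n$ and $t_1-t_0=2\pi-hr\delta+o(h)$. It gives

$$
A_{n+1}=A_n+h\big[r(1-\sigma-i\delta)A_n+r\sigma-e^{U_n}A_n/|A_n|\big]+o(h).\tag{18}
$$

Here $U_n=U(A_n)$ agrees with the $u$ of Lemma 1 up to $o(1)$, and

$$
U(Re^{-i\varphi})=\frac{R-R_c}{h}+\frac r\pi\int_{-\pi-\varphi}^0\big[R\sin^2t+\sigma\cos t\,(\cos(t+\varphi)-R\cos t)\big]dt .
$$

The integral is smooth and bounded. Hence, for $R_n$ bounded away from zero and $U_n$ bounded above,

$$
\begin{aligned}
U_{n+1}&=U_n+r\big[(1-\sigma)R_n+\sigma\cos\varphi_n\big]-e^{U_n}+o(1),\\
\varphi_{n+1}&=\varphi_n+hr\big[\delta-\sigma R_n^{-1}\sin\varphi_n\big]+o(h).
\end{aligned}\tag{19}
$$

When $U_n$ is bounded, $R_n=1+o(1)$ and the second line is Adler's locking equation [19]. For $\sigma>|\delta|$, its stable phase is $\varphi_*=\arcsin(\delta/\sigma)$. The first line then becomes the Ricker map with parameter

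$$
k_*=r\big(1-\sigma+\sqrt{\sigma^2-\delta^2}\big).\tag{20}
$$

*Proof of (i), existence.* Every point of $\mathcal G$ falls into one of two cases. In both we take $0\le Z\le P$.

*Case 1: $\sigma>|\delta|$ and $0<k_*<2$.* The fixed point $\ln k_*$ of $f_{k_*}$ has slope $1-k_*\in(-1,1)$. By (19), the box $|U-\ln k_*|\le\eta$, $|\varphi-\varphi_*|\le\eta'$ is mapped into its interior for fixed $\eta'\ll\eta\ll1$.

*Case 2: $\sigma>1$ and $2\sigma\le1+\delta^2$.* The point $A_*=\sigma/(\sigma-1+i\delta)$ has $|A_*|\le1$ and $\operatorname{Re}A_*>0$. Take the set $|A-A_*|\le\eta$, $U\le0$. It is convex, since the curve $U=0$ has curvature $1+o(1)$. By (18),

$$
|A_{n+1}-A_*|^2\le(1-2hr(\sigma-1))|A_n-A_*|^2-2he^{U_n}(R_n-|A_*|)+o(h).
$$

Also $e^U(R-|A_*|)\ge e^U(R-R_c)\ge-O(h)$, so the disc condition is strictly preserved. In (19), the bracket in the first line vanishes at $A_*$, and $U-e^U\le-1$. Thus $U_{n+1}\le-1+O(\eta)+o(1)<0$.

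In both cases there is a fixed $\beta>0$ such that, throughout the set,

$$
0\le k\le2-\beta,\qquad\lambda:=\alpha-hk\le-\beta h.
$$

Write $\rho=\operatorname{Re}b$. By (15),

$$
Jb=(1+\lambda)(b-k\rho)+x+o(k)|\rho|+o(h)|b|,
$$

with $x=O(hk)|b|$ real. Since $|1-k|\le1$,

$$
|b-k\rho+x|\le|b|+\frac{|x||\rho|}{|b|}+\frac{x^2}{2|b|}.
$$

Also $|1-k|\le1-\beta k/2$. The frame of the next turn differs by a rotation $O(h)$. So the image $b'$ in that frame satisfies

$$
|b'|\le(1-\beta h+o(h))|b|+o(k)|\rho|,\qquad|\operatorname{Re}b'|\le(1-\beta k/2+o(k))|\rho|+O(h)|b|.
$$

All matrix entries involving $\zeta$ are $O(1/c)=o(h)$. For a small fixed $\kappa_0>0$, the norm $|b|+\kappa_0|\operatorname{Re}b|+|\zeta|$ therefore contracts by a factor $1-\beta h/4$. Hence GS holds. ∎

*Proof of (i), nonexistence.* Suppose admissible responses exist along a sequence $c\to\infty$. By (17), $W=Re^{it}+O(h)$ for a suitable origin of time, and Lemmas 1–3 apply. Pass to a subsequence on which $R,\varphi,k$ converge. Periodicity and (14) give, in the limit,

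$$
(1-\sigma)R+\sigma\cos\varphi=k/r,\qquad\sigma\sin\varphi=\delta R,\qquad R\le1,\qquad k(1-R)=0.\tag{21}
$$

Put $\gamma=hr\delta$. The planar block of the monodromy matrix $\mathcal M$ is $e^{-i\gamma}J+o(h)$, and its other entries are $O(1/c)$. The multipliers tend to $1-k$, $1$ and $0$, so $\lim k\le2$. Admissibility also requires

$$
0\le\det(I-\mathcal M)=(k-\alpha)(hk-\alpha)+\gamma^2+o(h(k+h)).\tag{22}
$$

If $\lim k>0$, then $R=1$ in the limit, and (22) gives $\sigma\cos\varphi\ge0$. So $\sigma\ge|\delta|$ and $k_*=\lim k\le2$. This means $\sigma-\sqrt{\sigma^2-\delta^2}\ge q$, which places $(\delta,\sigma)$ in $\overline{\mathcal G}$.

If $k\to0$, then (21) gives $\sigma^2=R^2((1-\sigma)^2+\delta^2)$, so $2\sigma\le1+\delta^2$. For $\sigma\ge1$, this again places $(\delta,\sigma)$ in $\overline{\mathcal G}$.

For $k\to0$ and $\sigma<1$, inequality (22) gives $k\le\alpha+\gamma^2/\alpha+o(h)$. The small multiplier is $O(1/c)$, so $\operatorname{tr}\mathcal M\le2+o(h)$, that is, $k\ge2\alpha-o(h)$. This excludes the pulse-free case, so $R\to1$ and $2\sigma=1+\delta^2$. The two bounds on $k$ also give $|\delta|\ge1-\sigma$. Hence $(\delta,\sigma)\in\Gamma$. ∎

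It remains to bound the height of the peak. Here the coupling cannot be treated as weak.

*Proof of (iii).* Let $M$ be the value of $e^{2\pi L}$ at $a=0$, acting on $(X,Y)$. Put $E=e^{-\pi\varepsilon}$, $\sin\chi=\varepsilon/2$ and $\theta=2\pi(1-\cos\chi)$. For $\varepsilon\le1$ we have $0\le\theta\le2\chi\le\pi/3$, so

$$
M_{11}=E\frac{\cos(\theta-\chi)}{\cos\chi}\ge E,\qquad M_{22}=E\frac{\cos(\theta+\chi)}{\cos\chi}\le E,\qquad\det M=E^2.\tag{23}
$$

The $T$-periodic Green function of $L$ is $e^{sL}(I-e^{TL})^{-1}=O(1/\varepsilon)$, for $0<s<T$. Let $G(s)$ be its $(1,1)$ entry, extended periodically. Since $e^{TL}=M+O(h)$ and $\det(I-M)=O(\varepsilon^2)$,

$$
G_-:=G(0^-)=\frac{M_{11}-E^2}{\det(I-M)}+o(1/\varepsilon)\ge\frac\kappa\varepsilon,\qquad G(0^+)=G_-+1.
$$

Thus $\varepsilon G\ge\kappa$ on a fixed interval $|s|\le2\eta$.

Take an admissible response, and choose time so that the drive crosses its section at $t=-\pi/\omega_d$. The difference $D=W-W_d$ obeys

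$$
\dot D=LD-(Z-Z_d)-i\Delta W_d.
$$

Integrate $d|D|^2/dt$ over $[-\pi,T-\pi]$, and use (17) and $1-X_d\ge t^2/36-\tau^2$. This gives

$$
\varepsilon\int(\operatorname{Re}D)^2+\frac1{36}\int t^2Z\le\tau^2m+O(h).\tag{24}
$$

By (17), $m=O(\varepsilon)$. Then (24) gives $\int(\operatorname{Re}D)^2=o(1)$, and (17) improves to $m=o(\varepsilon)$. The Green function yields $D=O((m+h)/\varepsilon)=o(1)$.

Suppose that $m/h\to\infty$ along a subsequence. By (24), all but $o(m)$ of the mass of $Z$ lies in $|t|\le\eta$. There

$$
\varepsilon\operatorname{Re}D\le-\kappa m+o(m)+O(h)<0,
$$

so $X<X_d$. Elsewhere $X=X_d+o(1)$. Hence (7) holds, and (10) with periodicity gives $m=O(h)$, a contradiction.

Therefore $m=O(h)$, $D=O(h/\varepsilon)$ and $g=O(h)$. Lemma 1 now applies to the response, with its own origin $t'=O(h/\varepsilon)$.

Let $t''=\min(0,t')$. Up to mass $o(h)$, both pulses occur after $t''$ and within a time $o(1)$ of it. The source $-i\Delta W_d$ contributes $(2\Delta/\varepsilon)\sin t+o(h/\varepsilon)$ to $\operatorname{Re}D$. To see this, note that for $a=0$ and $W_d=e^{it}$ its contribution solves $\ddot X+\varepsilon\dot X+X=2\Delta\cos t$. The neglected sources are $o(h)$. Evaluating $\operatorname{Re}D(t'')$ directly and through $G$, we obtain

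$$
h(u-u_d)=-G_-h(e^u-e^{u_d})+o(h/\varepsilon).
$$

The two differences have the same sign, and $\varepsilon G_-\ge\kappa$. So $e^u=e^{u_d}+o(1)=r+o(1)$. By (13) and (23),

$$
\det(I+\mathcal M)=\det\big(I+M\operatorname{diag}(1-r,1)\big)+o(1)\le(1+E)\big(1-(r-1)E\big)+o(1)<0.
$$

There is thus a multiplier below $-1$, contrary to admissibility. ∎

*Proof of (iv).* The diagonal $\mathbf x_r=\mathbf x_d$ is invariant. By Lemma 2, one turn along it has the variational matrix

$$
e^{\pi L}\operatorname{diag}(1-k,1)\,e^{\pi L}\oplus0+o(1),\qquad0\le k\le e^{r-1}+o(1).
$$

In the norm $|v|_L+|\zeta|$, its norm is at most $e^{-\pi\varepsilon}(e^{r-1}-1)\sqrt{(2+\varepsilon)/(2-\varepsilon)}+o(1)<1$. Uniform contraction of the linearization over the compact set $\mathcal A$ makes the diagonal asymptotically stable. ∎

The shape of the boundary can now be read off from the modified system. If the signal is removed from (19) and the dissipation is called $\varepsilon^*$, the limiting map is $f_{r(1-\varepsilon^*/a)}$. Its fixed point is stable for $qa<\varepsilon^*<a$. By (20), the locked response follows the same map, with the effective dissipation

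$$
\varepsilon^*_{\rm eff}=\varepsilon-\sqrt{\varepsilon^2-4\Delta^2}.\tag{25}
$$

The in-phase part of the signal cancels part of the dissipation, and at $\Delta=0$ it cancels all of it. This is the quantitative form of the mechanism proposed in [7].

At fixed $\Delta$, the effective dissipation equals $2|\Delta|$ on the edge of the tongue and *decreases* as $\varepsilon$ grows. For $2|\Delta|<qa$ it never reaches $qa$, which fixes the width of the peak. For larger mismatch it falls through $qa$ on the parabola $\varepsilon=(q^2a^2+4\Delta^2)/(2qa)$, where GS is lost although the phases stay locked.

This loss is not peculiar to the periodic orbit used in the proof. Let $\sigma>|\delta|$ and $k_*>2$, and take *any* drive trajectory on $\mathcal A$.

Consider a small box around $(\ln k_*,\varphi_*)$ as in Case 1. By (19), the image of an arc crossing it in the $U$ direction contains another such arc. Nested arcs give a response that stays in the box forever. Its one-turn matrices are close to $\operatorname{diag}(1-k_*,1,0)$ and expand an invariant cone. So this response has a positive CLE.

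Suppose in addition that $f_{k_*}$ has an attracting cycle, as it does for $2<k_*<2.5$ [15]. Small boxes around the points of the cycle are then mapped cyclically into one another. A response and an auxiliary copy started in different boxes never merge, so the auxiliary system test fails on an open set of initial states.

These results have definite limits. They are asymptotic, and they do not certify the values $a=0.15$, $c=10$ used in [7]. Our definition also requires stability over all of $\mathcal A$, which is stronger than negative CLEs along one typical trajectory. The threshold for that weaker criterion is not determined here and may be lower. Indeed, the numerical plateau in [7] is near $0.11$, below $a$. The boundary of $\mathcal G$ and the arc $\Gamma$ are left undecided, and the height of the peak is bounded rather than computed. Oscillators with broad spectra are not covered.

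In conclusion, the anomalous onset of GS has been proved for the coupled Rössler equations in the regime (2). For $2|\Delta|>qa$ the threshold is asymptotic to $\min(a,2|\Delta|)$. Its plateau thus lies where the modified system ceases to oscillate. Near zero mismatch the threshold stays bounded away from zero while the plateau tends to zero. The width of this peak, and the loss of GS at larger coupling, both follow from the effective dissipation (25).
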